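\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak}
\newcommand{\no}[1]{\medskip\noindent{\bf (#1)}\ }
\newcommand{\pf}{\smallskip\noindent{\bf Proof.}\ }
\newcommand{\qedd}{{\bf q.e.d.}}

\begin{document}
\title{The fibers of the period map for\\ conic bundles of Enriques type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A standard conic bundle $X\to S$ over a rational surface is of Enriques
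type if its discriminant is a smooth curve in $|-2K_S|$. General Verra
threefolds and Artin--Mumford conic bundles are examples. We prove the
birational categorical Torelli theorem for this class: two conic
bundles of Enriques type with equivalent Kuznetsov components are
birational. In fact, the birational class of $X$ depends only on a Hodge
structure of K3 type attached to $X$. No generality is assumed, the two
bases may be different, and the intermediate jacobian may be zero. As an
application, the $527$ elliptic fibrations of a very general Enriques
surface have birational relative symmetric squares.
\end{abstract}

\noindent{\sc Contents.}

\smallskip
I. \ Introduction

P. \ The period lattice

D. \ Deformations

G. \ Generic periods

T. \ Tetragonal transformations

F. \ The fiber of the period map

References

\sect{I. Introduction.}

\no{I.0}{\it Conic bundles of Enriques type.}

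We work over $\C$. Let $\pi:X\to S$ be a standard conic bundle over a
smooth projective rational surface, with discriminant curve $\Delta$.
The birational geometry of $X$ is governed by the divisor $2K_S+\Delta$.
We study the borderline case, and say that $X$ is {\it of Enriques type}
if
$$\Delta \mbox{ is smooth, \ and \ } 2K_S+\Delta\sim 0 .$$
The class contains the general Verra threefold, which is a divisor of
bidegree $(2,2)$ in $\PP^2\times\PP^2$, and the general Fano threefolds
of the families 2-8 and 3-1. It also contains the conic bundles of Artin
and Mumford [AM], for which $S$ is a rational elliptic surface and
$\Delta$ is a sum of two fibers.

All these threefolds are irrational, by the recent proof of Shokurov's
conjecture [CKPZ]. If $r$ is the Picard number of $S$, then
$1\le r\le10$, the pair $(S,\Delta)$ has $20-r$ moduli, and the
intermediate jacobian has dimension $10-r$. For large $r$ it therefore
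retains little or nothing of $X$.

\no{I.1}{\it The birational categorical Torelli problem.}

A finer invariant is the Kuznetsov component $\Ku(X)$, the orthogonal
complement of $\pi^*D^b(S)$ in $D^b(X)$. Equivalences of categories will
always be of Fourier--Mukai type. The problem is:

\smallskip
{\bf (*).} {\sl Are $X$ and $X'$ birational whenever
$\Ku(X)\simeq\Ku(X')$?}
\smallskip

For cubic threefolds the analogous component determines the threefold
itself [BMMS]. For Gushel--Mukai varieties (*) is a conjecture of
Kuznetsov and Perry [KP]. It was proved for general threefolds in
[JLLZ]; the birational maps involved are those between period partners
and duals [DK].

For conic bundles, $\Ku(X)$ was studied in [K1] and [BB]. The answer to
(*) is positive when the two bases coincide and the equivalence is a
Morita equivalence over the base [K2]. Jacovskis and Meinsma [JM] prove
categorical Torelli theorems for general Fano double covers in the
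families 2-6(b), 2-8 and 3-1. The derived categories of the
Artin--Mumford double solids are related to those of Enriques surfaces in
[IK], [HT] and [LNSZ], and some birational maps between such double
solids go back to Coble [Co].

The difficulty in (*) is that, for Enriques type, the category does not
remember the base of the conic bundle. An equivalence thus suggests no
particular birational map.

\no{I.2}{\it The main result.}

The double cover $\Sigma\to S$ branched along $\Delta$ is a K3 surface.
The conic bundle singles out a sublattice $N(X)$ of index $2$ in the
anti-invariant part of $H^2(\Sigma,\Z)$. We call $N(X)$, with its Hodge
structure, the {\it period} of $X$. Theorem (F.3) states that, for any
two conic bundles of Enriques type,
$$\Ku(X)\simeq\Ku(X')\ \Longrightarrow\ N(X)\cong N(X')\
\Longrightarrow\ X \mbox{ is birational to } X'.$$
The first implication is formal, and the second is the substance of the
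paper. A fiber of the period map can be large: for a very general period
it consists of up to $1054$ pairwise non-isomorphic ramification data,
see (F.4).

\no{I.3}{\it Structure of the paper.}

The period is defined in section P. The second implication is then proved
in three steps.

{\bf Step (i).} In sections D and G we reduce to generic periods, using
the specialization theorem of Kontsevich and Tschinkel [KT]. The fiber
over a generic period is a set $I$ of isotropic elements in the
discriminant group of $N(X)$. Birationality becomes an equivalence
relation on $I$, invariant under a finite orthogonal group.

{\bf Step (ii).} If $S\ne\PP^2$, then $X$ is birational to a fibration in
quartic del Pezzo surfaces with a second conic bundle structure. In
section T we show that the second structure has the same period as the
first, and we locate it in $I$.

{\bf Step (iii).} In section F we show that these transformations connect
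the whole of $I$. For $S=\PP^2$ we use instead the two projections of the
Verra threefold.

\no{I.4}{\it An application to Enriques surfaces.}

The relative symmetric square of an elliptic fibration on an Enriques
surface $Y$ is a rationally connected threefold. A very general $Y$ has
$527$ elliptic fibrations up to automorphisms [BaPe]. By Corollary (F.5),
the resulting threefolds are all birational to each other.

\no{I.5}{\it Remarks.}

{\bf (a).} The birational maps that we use are classical. The exchange of
the two conic bundles on a quartic del Pezzo surface is one of
Iskovskikh's links [Is], and on discriminant curves it is Donagi's
tetragonal construction [Do]. We identify its effect on $\Sigma$ with the
duality of Donagi and Pantev [DP]. The case $S=\PP^2$ rests on Verra's
work [Ve]. The removal of obstructions by an elementary transformation in
(D.1) is an idea of de Jong [dJ].

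{\bf (b).} We do not prove the converse statement, that birational conic
bundles have the same period. Singular discriminants are not treated.

\sect{P. The period lattice.}

\no{P.0} In this section we replace conic bundles by equivariant
$\PP^1$-bundles on K3 surfaces, define their periods, and recover the
period from the Kuznetsov component.

\no{P.1}{\it $2$-elementary lattices.}

For an even lattice $L$ let $A_L=L^*/L$, with its quadratic form
$q:A_L\to\Q/2\Z$ and its bilinear form $b$ with values in $\Q/\Z$. The
lattice is {\it $2$-elementary of length $a$} if $A_L\cong(\Z/2)^a$. In
this case there is a unique $\kappa\in A_L$ such that
$b(\kappa,x)\equiv q(x)\bmod\Z$ for all $x$. One puts $\delta=0$ if
$\kappa=0$, and $\delta=1$ otherwise.

Even overlattices of $L$ correspond to subgroups $H\subset A_L$ with
$q|_H=0$. The overlattice has discriminant group $H^\perp/H$, so it has
$\delta=0$ if and only if $\kappa\in H$. We use two results of Nikulin
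[N1, 1.11.3, 3.6.2, 3.6.3]:

\smallskip
{\bf (a).} {\sl A non-degenerate $2$-elementary finite quadratic form is
determined by its length, by $\delta$, and by its signature modulo $8$.}

{\bf (b).} {\sl An indefinite even $2$-elementary lattice $L$ is
determined by its signature, its length and $\delta$. The map
$O(L)\to O(A_L)$ is surjective.}

\smallskip
Statement (b) holds trivially also in rank $1$.

\no{P.2}{\it Good involutions.}

Let $\sigma$ be an anti-symplectic involution of a K3 surface $\Sigma$,
with fixed locus $\Delta$. The eigenlattices $L^\pm\subset H^2(\Sigma,\Z)$
are $2$-elementary, with the same $a$ and $\delta$. Let $r$ be the rank
of $L^+$. We call $\sigma$ {\it good} if $\Delta$ is non-empty and has no
rational component. By [N2, 4.2.2] this happens exactly for the following
values of $(r,a,\delta)$:

\smallskip
$(r,r,1)$ with $1\le r\le10$, and $(2,2,0)$, where $\Delta$ is connected
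of genus $11-r$;

$(10,8,0)$, where $\Delta$ is a disjoint union of two elliptic curves.

\smallskip
\noindent In all these cases $\dim H^1(\Delta,\Z/2)=22-r-a$. The quotient
$p:\Sigma\to S$ is a smooth rational surface of Picard number $r$, and
$\Delta\in|-2K_S|$.

Let $B(\Sigma,\sigma)$ be the group of $2$-torsion classes in
$\Br\C(S)$ that are unramified outside $\Delta$. By [AM, Theorem 1], the
residue map is an isomorphism
$$B(\Sigma,\sigma)\cong H^1(\Delta,\Z/2).$$
The pull-back $\alpha=p^*\fa$ of a class $\fa\in B(\Sigma,\sigma)$ is
unramified. It thus belongs to $\Br(\Sigma)=\Hom(T(\Sigma),\Q/\Z)$, where
$T(\Sigma)\subset L^-$ is the transcendental lattice.

\no{P.3}{\it Enriques bundles.}

An {\it Enriques bundle} is a triple $(\Sigma,\sigma,P)$, where $\sigma$
is good and $P\to\Sigma$ is an \'etale locally trivial $\PP^1$-bundle
with an involution lifting $\sigma$, such that the generic fiber of
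$P/\sigma\to S$ is a conic without rational points. The class $\fa$ of
this conic is a non-zero element of $B(\Sigma,\sigma)$. It determines
$P/\sigma$ birationally.

\no{P.3.1}{\bf Lemma.}
{\sl Every non-zero $\fa\in B(\Sigma,\sigma)$ comes from an Enriques
bundle. For any equivariant $\PP^1$-bundle $P$, the class $\fa$ ramifies
along a component of $\Delta$ if and only if the fixed points of $\sigma$
in $P$ form a connected double cover of this component.}

\pf The class $\fa$ is represented by a quaternion algebra $D$ over
$\C(S)$, see [dJ]. The pull-back to $\Sigma$ of a maximal order of $D$ is
Azumaya away from the ramification of $\fa$. At the generic point of a
ramified component let $z$ be a uniformizer with $\sigma z=-z$. Then $D$
has anticommuting generators $i,j$ with $i^2=u$ and $j^2=u'z^2$, where
$u,u'$ are units. Replace the order at this point by the one generated by
$i$ and $j/z$. This defines a $\sigma$-stable reflexive order on $\Sigma$
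that is Azumaya in codimension $1$, hence everywhere. Its Severi--Brauer
variety is the required $P$.

Conversely, at the generic point of a component of $\Delta$, the Azumaya
algebra of $P$ has anticommuting generators $i,j$ with $\sigma i=i$ and
$\sigma j=\pm j$, whose squares $u,u'$ are units. For the sign $+$, the
involution is trivial on the fibers and $\fa=(u,u')$ is unramified. For
the sign $-$, it acts on the fibers as conjugation by $i$, and
$\fa=(u,u'z^2)$. Then both the fixed curve and the residue are given by
$\sqrt u$. \qedd

\no{P.4}{\it The period.}

Topologically, $P$ is the projectivization of a complex vector bundle
$\mathcal E$ of rank $2$. Put $w=c_1(\mathcal E)$. Its reduction modulo
$2$ is the class $w_2(P)$, which is $\sigma$-invariant. The {\it period}
of $P$ is the lattice
$$N(P)=\{x\in L^-:\ (w,x)\mbox{ is even}\},$$
with the Hodge structure induced from $H^2(\Sigma,\Z)$. The Brauer class
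$\alpha$ is the homomorphism $x\mapsto(w,x)/2$ on $T(\Sigma)$.

Write $w-\sigma w=2\beta$. Then $\beta\in L^-$, and
\begin{equation}\label{beta}
(w,x)=(\beta,x)\quad\mbox{for all }x\in L^- .
\end{equation}

\no{P.4.1}{\bf Lemma.}
{\sl Let $\sigma$ be good, and suppose that $\Pic\Sigma=L^+$. Then $p^*$
maps $B(\Sigma,\sigma)$ isomorphically onto the group of homomorphisms
$(\beta,\cdot)/2:L^-\to\Q/\Z$ with $\beta\in L^-$.}

\pf The image lies in this group, by (P.3.1) and (\ref{beta}). The group
is $L^-/2(L^-)^*$, so it has the same order $2^{22-r-a}$ as
$B(\Sigma,\sigma)$. It remains to prove injectivity.

Write $\C(\Sigma)=\C(S)(\sqrt f)$. If $p^*\fa=0$, then $\fa=(f,g)$ for
some $g\in\C(S)^*$. Since $\fa$ is unramified outside $\Delta$, every
curve not in $\Delta$ along which $g$ has odd order splits in $\Sigma$.
Hence $\operatorname{div}(p^*g)=R+\sigma R$ for some divisor $R$. Now
$\sigma$ acts trivially on the torsion-free group $\Pic\Sigma$, so
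$R=\operatorname{div}(h)$. After scaling $h$ we have $g=h\cdot\sigma h$,
and $\fa=0$. \qedd

\no{P.5}{\it The period and the Kuznetsov component.}

Let $X\to S$ be a conic bundle of Enriques type. The double cover
$\Sigma\to S$ branched along $\Delta$ is a K3 surface. Its involution is
good, because each component of $\Delta$ has a connected \'etale double
cover.

By [K1, \S3.6 and Theorem 4.2], the even Clifford algebra of $X$ extends
to an Azumaya algebra $\cA$ on the stack $[\Sigma/\sigma]$, and
$$\Ku(X)\simeq D^b([\Sigma/\sigma],\cA).$$
The Severi--Brauer variety $P_X$ of $\cA$ on $\Sigma$ is an Enriques
bundle, and $P_X/\sigma$ is birational to $X$. We put $N(X)=N(P_X)$.

\no{P.5.1}{\bf Proposition.}
{\sl An equivalence $\Ku(X)\simeq\Ku(X')$ induces a Hodge isometry
$N(X)\cong N(X')$.}

\pf The Serre functor of $\Ku(X)$ is the twist by the sign character of
$\langle\sigma\rangle$, followed by the shift $[2]$. So $\Ku(X)$ is an
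Enriques category in the sense of [BP, \S4]. Its Calabi--Yau cover is
$D^b(\Sigma,\cA)$, with residual involution $\sigma^*$. An equivalence of
Enriques categories commutes with the Serre functors, and lifts to an
equivalence of the covers that commutes with the residual involutions
(ibid.). By [HS], the latter induces a Hodge isometry of the twisted
Mukai lattices, which again commutes with the involutions.

The twisted Mukai lattice $\Lambda$ is the image in $H^*(\Sigma,\Q)$ of
the topological $K$-group of $\cA$-modules under
$$\mathcal F\mapsto\operatorname{ch}(\mathcal F)\,
\operatorname{ch}(\cA)^{-1/2}\operatorname{td}(\Sigma)^{1/2}.$$
In this realization the Hodge structure and the action of $\sigma$ are
the usual ones of $H^*(\Sigma,\Q)$. Topologically $\cA=\End\mathcal E$,
and $\operatorname{ch}(\mathcal E)=e^{w/2}\operatorname{ch}(\cA)^{1/2}$.
Therefore $\Lambda=e^{w/2}H^*(\Sigma,\Z)$.

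An anti-invariant rational class $x$ lies in $H^2(\Sigma,\Q)$, and
$e^{-w/2}x=x-(w,x)/2$. This is integral if and only if $x\in N(X)$. So
$N(X)$ is the anti-invariant part of $\Lambda$. \qedd

\sect{D. Deformations.}

\no{D.0} Here we show that an Enriques bundle can be deformed along with
its period, and that birationality passes to the limit.

\no{D.1}{\bf Lemma.}
{\sl For every Enriques bundle $(\Sigma,\sigma,P)$ there is an Enriques
bundle $(\Sigma,\sigma,P')$, with the same class $\fa$ and the same
period, such that $H^2(\Sigma,\ad P')^\sigma=0$.}

\pf By Serre duality, $H^2(\Sigma,\ad P)^\sigma$ is dual to the space of
sections $s$ of $\ad P$ with $\sigma s=-s$. Let $s\neq0$ be such a
section. The function $\det s$ is constant. If it were zero, the kernel
of $s$ would be a $\sigma$-stable rational section of $P$, contrary to
$\fa\ne0$. So the eigenlines of $s$ are two disjoint sections of $P$. Thus
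the vanishing holds unless $P=\PP(\mathcal E)$, with $\mathcal E$ a sum of
two line bundles. Assume this is the case.

Let $\Gamma_0\subset S$ be a general very ample curve, and let
$\Gamma=p^{-1}(\Gamma_0)$. By Tsen's theorem, $(P|_\Gamma)/\sigma$ is
birational to $\Gamma_0\times\PP^1$ over $\Gamma_0$. Hence the
$\sigma$-stable sections of $P|_\Gamma$ form algebraic families of
arbitrarily large dimension. The elementary transformation of $P$ along
such a section is an Enriques bundle $P'=\PP(\mathcal E')$ with the same
$\fa$, where
$\mathcal E(-\Gamma)\subset\mathcal E'\subset\mathcal E$. Different
sections give different subsheaves $\mathcal E'$.

For each $\mathcal E'$ we have
$\Hom(\mathcal E',\mathcal E)\subset\Hom(\mathcal E(-\Gamma),\mathcal E)$.
So the sections for which $\mathcal E'$ has a given isomorphism class
form a constructible set of uniformly bounded dimension. There are only
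countably many sums of two line bundles on $\Sigma$. Therefore some
$\mathcal E'$ is not such a sum, and the vanishing holds for $P'$.
Finally, $w_2(P')=w_2(P)+[\Gamma]$ with $[\Gamma]\in L^+$, and so
$N(P')=N(P)$. \qedd

\no{D.2} Let $\Omega$ be the period domain
$$\Omega=\{\omega\in\PP(L^-\otimes\C):\ (\omega,\omega)=0,\
(\omega,\bar\omega)>0\}.$$
Its two components are exchanged by complex conjugation. We call $\omega$
{\it generic} if the only endomorphisms of the Hodge structure
$(L^-\otimes\Q,\omega)$ are the scalars. In particular, $L^-$ then has no
non-zero classes of type $(1,1)$. The non-generic points form a countable
union of nowhere dense closed analytic subsets.

\no{D.2.1}{\bf Proposition.}
{\sl Let $P$ be an Enriques bundle with $H^2(\Sigma,\ad P)^\sigma=0$ and
with period point $\omega_0$. There are a ball $U\subset\Omega$ around
$\omega_0$ and a holomorphic family of Enriques bundles $P_\omega$,
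$\omega\in U$, such that $P_{\omega_0}=P$ and $P_\omega$ has period
$(N(P),\omega)$.}

\pf The sequence of tangent bundles for $P\to\Sigma$ gives an exact
sequence
$$H^1(T_P)^\sigma\to H^1(T_\Sigma)^\sigma\to H^2(\ad P)^\sigma\to
H^2(T_P)^\sigma\to H^2(T_\Sigma)^\sigma=0 .$$
So the deformations of $(P,\sigma)$ are unobstructed. By Kodaira's
stability theorem they are equivariant $\PP^1$-bundles over deformations
of $(\Sigma,\sigma)$, and the map between the deformation spaces is a
submersion. By the local Torelli theorem, the deformation space of
$(\Sigma,\sigma)$ is a neighborhood of $\omega_0$. Take a local section
of the submersion. The class $w_2$ is constant in the resulting family.
So is the topology of the fixed locus, and hence $\fa$ stays non-zero by
(P.3.1). \qedd

\no{D.2.2}{\bf Corollary.}
{\sl The period lattice $N$ of an Enriques bundle has index $2$ in $L^-$.
It is $2$-elementary of length $a+2$.}

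\pf By (D.1) and (D.2.1) we may assume that $\omega_0$ is generic. Then
$N=\ker\alpha$ has index $2$, by (P.4.1). With $\beta$ as in
(\ref{beta}), we have $2N^*=2(L^-)^*+\Z\beta$. This is contained in $L^-$
and pairs evenly with $\beta$. So $2N^*\subset N$. \qedd

\no{D.3}{\bf Proposition.}
{\sl Let $P_t$ and $P'_t$ be holomorphic families of Enriques bundles
over a sufficiently small ball $U$. Then the set of $t\in U$ for which
$P_t/\sigma$ and $P'_t/\sigma'$ are birational is either meagre or the
whole of $U$.}

\pf Blow up the fixed locus of $\sigma$ in the total space, and take the
quotient. This gives a smooth family of projective models of the
threefolds $P_t/\sigma$. They are rationally connected, so an ample line
bundle on the central fiber extends over $U$. The family is therefore
induced by a holomorphic map from $U$ to the base $H$ of a smooth
projective algebraic family, namely an open part of a Hilbert scheme. In
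the same way we get $U\to H'$.

The points of $H\times H'$ at which the two fibers are birational form a
countable union of Zariski closed subsets. This is the specialization
theorem of [KT], in the form [NO, Theorem 4.1.4]. The preimage in $U$ of
each of these subsets is closed analytic, and so it is either nowhere
dense or equal to $U$. \qedd

\sect{G. Generic periods.}

\no{G.0} From now on we fix the period lattice $N$ of an Enriques bundle
with invariants $(r,a,\delta)$. We write $A=A_N$, and $\kappa$ denotes
the element of $A$ defined in (P.1). The domain $\Omega$ depends only on
$N\otimes\Q$.

For a non-zero isotropic $\gamma\in A$, let $L_\gamma\supset N$ be the
corresponding overlattice of index $2$. It has length $a$, and it has
$\delta=0$ if and only if $\kappa\in\{0,\gamma\}$. Define
$$I=\{\gamma:\ L_\gamma\mbox{ is isometric to the lattice $L^-$ of a
good involution}\}.$$
This set is non-empty and stable under $O(A)$.

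\no{G.1}{\bf Lemma.}
{\sl Let $\omega\in\Omega$ be generic and let $\gamma\in I$. There is an
Enriques bundle whose pair of Hodge structures $N(P)\subset L^-$ is
isometric to $(N\subset L_\gamma,\omega)$. The triple
$(\Sigma,\sigma,\fa)$ is unique up to isomorphism.}

\pf By the surjectivity of the period map there is a K3 surface $\Sigma$
with $T(\Sigma)=(L_\gamma,\omega)$. Since $L_\gamma$ is $2$-elementary,
there is an isometry of $H^2(\Sigma,\Z)$ equal to $1$ on $\Pic\Sigma$ and
to $-1$ on $T(\Sigma)$. By the Torelli theorem it comes from an
involution $\sigma$, and $\sigma$ is good because $\gamma\in I$.

Choose $y\in N^*$ with $b(y,\gamma)=1/2$. Then $\beta=2y$ lies in $N$,
and $N$ is the kernel of $(\beta,\cdot)/2$ on $L_\gamma$. By (P.4.1) this
homomorphism comes from a unique $\fa$, and (P.3.1) provides $P$.

Let $\Sigma'$ be a second solution. By (P.1)(b), applied to the Picard
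lattices, the given Hodge isometry $T(\Sigma)\cong T(\Sigma')$ extends to
the second cohomology groups. Up to sign and reflections in
$(-2)$-curves, the extension is induced by an isomorphism
$\Sigma\cong\Sigma'$. This isomorphism respects the involutions and the
sublattices $N$. By (P.4.1) it respects the classes $\fa$. \qedd

\no{G.2}{\it The relation $\approx$.}

Denote by $X(\omega,\gamma)$ the birational class of the threefold
$P/\sigma$ of (G.1). For $\gamma,\gamma'\in I$ write
$\gamma\approx\gamma'$ if $X(\omega,\gamma)=X(\omega,\gamma')$ for all
generic $\omega$. This is an equivalence relation.

\no{G.2.1}{\bf Proposition.}
{\sl {\bf (i).} If $X(\omega,\gamma)=X(\omega,\gamma')$ for a non-meagre
set of generic points $\omega$, then $\gamma\approx\gamma'$.

{\bf (ii).} The relation $\approx$ is invariant under $O(A)$.}

\pf (i). By (D.1), (D.2.1) and (D.3), each generic point has a
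neighborhood in which the equality holds either at all generic points or
only on a meagre set. The generic points of these two kinds form disjoint
open subsets of the set of all generic points. The first kind occurs, by
hypothesis.

The complement of countably many proper analytic subsets in a connected
complex manifold is connected. So the equality holds at all generic
points of one component of $\Omega$. It holds on the other component too,
since $X(\bar\omega,\gamma)$ is the complex conjugate of
$X(\omega,\gamma)$.

(ii). For $g\in O(N)$ we have $X(g\omega,g\gamma)=X(\omega,\gamma)$. The
map $O(N)\to O(A)$ is surjective, by (P.1)(b). \qedd

\sect{T. Tetragonal transformations.}

\no{T.0} In this section we assume that $r\ge2$, and that either $a=r$ or
$\kappa=0$. We prove:

\smallskip
{\bf Proposition.}
{\sl For each $\gamma\in I$ there is $\gamma'\in I$ such that
$$\gamma'\approx\gamma,\qquad\gamma'\ne\gamma,\qquad b(\gamma,\gamma')=0.$$
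If $a=r\ge3$, then one can also require
$\kappa\notin\langle\gamma,\gamma'\rangle$.}

\smallskip
Fix a generic $\omega$, and let $(\Sigma,\sigma,\fa)$ correspond to
$(\omega,\gamma)$. Since $S\neq\PP^2$, there is a morphism $S\to\PP^1$
whose general fiber $f$ is a smooth rational curve. We have
$\Delta\cdot f=4$. Put $K=\C(\PP^1)$. By Tsen's theorem $K$ is a
$C_1$-field.

Choose a coordinate $x$ on the generic fiber of $S$ such that
$\infty\notin\Delta$. The generic fiber of $\Sigma\to\PP^1$ is then a
curve of genus one
$$C_1:\ z^2=F(x),$$
where $F\in K[x]$ is a separable quartic.

\no{T.1}{\bf Lemma.}
{\sl {\bf (i).} The fibration $\Sigma\to\PP^1$ has $r-2$ reducible
fibers, each with two components.

{\bf (ii).} Each local monodromy of $\Delta\to\PP^1$ is trivial, a
transposition, or a $3$-cycle.

{\bf (iii).} The curve $C_1$ has no $K$-point.}

\pf No smooth rational curve $e\subset S$ splits in $\Sigma$. Otherwise
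$\sigma$ would exchange two $(-2)$-curves, although it acts trivially on
$\Pic\Sigma$. So the divisor $\Delta|_e$ is not twice a divisor. In
particular its degree $2(e^2+2)$ is positive.

It follows that every reducible fiber of $S$ is a sum of two
$(-1)$-curves, and that each component of a fiber has irreducible
preimage in $\Sigma$. This gives (i).

On a smooth fiber, $\Delta$ cuts a divisor of type $(1,1,1,1)$, $(2,1,1)$
or $(3,1)$. It meets each component of a reducible fiber transversally in
two points, so there the type is $(1,1,1,1)$ or $(2,1,1)$. This gives
(ii).

The group $\Pic\Sigma=L^+$ is generated by $\sigma$-invariant divisors,
hence by $p^*\Pic S$ and the components of $\Delta$. All these have even
degree on $C_1$. Indeed, if $\Delta$ has two components, then they are
linearly equivalent on $\Sigma$, and each has degree $2$. This gives
(iii). \qedd

\no{T.2}{\it The quartic del Pezzo model.}

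\smallskip
{\bf Lemma.}
{\sl There are $c\in K^*$ and polynomials $q_0,q_1,q_2\in K[x]$ of degree
at most $2$ such that $q_1^2-4q_0q_2=cF$, and such that $\fa$ is the
class of the conic
$$v^2=Q(x,y):=q_0(x)y^2+q_1(x)y+q_2(x)$$
over $K(x)=\C(S)$.}

\pf Let $M=K[x]/(F)$, and let $\theta\in M$ be the class of $x$. Let
$\ell\in M^*$ represent the residue of $\fa$ along $F=0$. This is the
only residue of $\fa$ on $\PP^1_K$, so by reciprocity the norm of $\ell$
is a square.

For $u\in M$, the coefficient of $\theta^3$ in $\ell u^2$ is a non-zero
multiple of $\operatorname{Tr}(\ell u^2/F'(\theta))$. Its vanishing
defines a smooth quadric surface in $\PP(M)$. This quadric has a
$K$-point, and so its $K$-points are dense. The finite map
$u\mapsto\ell u^2$ sends it onto the plane of quadratic polynomials.
Hence there is a separable quadratic polynomial $q_0$ with
$q_0(\theta)\in\ell M^{*2}$.

Let $M_0=K[x]/(q_0)$. By the symmetry of the resultant, the norm of $F$
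from $M_0$ to $K$ differs from the norm of $q_0(\theta)$ by a square. So
it equals $n^2$ for some $n\in K^*$. By Hilbert's Theorem 90,
$F/n=h/\bar h$ for some $h\in M_0^*$. Put $c=h\bar h/n$, and let $q_1$ be
the polynomial of degree at most $1$ representing $h$. Then
$q_1^2\equiv cF\bmod q_0$, and this defines $q_2$.

The conic $v^2=Q$ degenerates on $\PP^1_K$ only along $F=0$, where its
residue is $q_0(\theta)$. Since $\Br K=0$, its class is $\fa$. \qedd

\no{T.3}{\it The second conic bundle.}

The curve $Q=0$ of bidegree $(2,2)$ in $\PP^1_K\times\PP^1_K$ is smooth,
since $F$ is separable. Therefore the double cover $Z:\ v^2=Q(x,y)$ is a
smooth del Pezzo surface of degree $4$ over $K$. Its function field is
that of $X(\omega,\gamma)$.

The projection to the $y$-line is a second conic bundle structure on $Z$.
Let $\fa'\in\Br K(y)$ be its class. Write the discriminant of $Q$ with
respect to $x$ as $cG(y)$. After a change of the coordinate $y$, the
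polynomial $G$ is a separable quartic. Define
$$C_2:\ z'^2=G(y).$$
The curves $z^2=cF(x)$ and $z'^2=cG(y)$ are both isomorphic to the curve
$Q=0$. Hence their quadratic twists $C_1$ and $C_2$ have the same
jacobian $E$. Their classes $[C_1],[C_2]\in H^1(K,E)$ are killed by $2$.

The identity $4q_0Q=(2q_0y+q_1)^2-cF$ shows that
$\fa=(q_0,cF)=(Q,cF)$ over $K(x,y)$. Symmetrically, $\fa'=(Q,cG)$.
Consequently
\begin{equation}\label{same}
\fa=(Q,c)=\fa'\quad\mbox{in }\Br K(C_1\times C_2).
\end{equation}

Let $\Delta'\to\PP^1$ be the smooth curve defined by $G=0$, and let
$\tilde\Delta'\to\Delta'$ be the double cover defined by the residue of
$\fa'$.

\no{T.3.1}{\bf Lemma.}
{\sl The cover $\tilde\Delta'\to\Delta'$ is \'etale. Each local monodromy
of $\Delta'\to\PP^1$ has a fixed point.}

\pf Let $V\subset\Pic(Z_{\bar K})\otimes\Q$ be the orthogonal complement
of the two fiber classes. It has dimension $4$. The differences of the
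components of the four singular fibers of the first projection form an
orthogonal basis $e_i$ of $V$. The second projection gives another such
basis $e'_i$. The Galois group acts on each basis by signed permutations,
with an even number of sign changes by reciprocity. Its action on the
eight vectors $\pm e_i$ is the monodromy of the residue cover
$\tilde\Delta\to\Delta\to\PP^1$, and likewise for $\pm e'_i$.

The cover $\tilde\Delta\to\Delta$ is \'etale. By (T.1)(ii), a local
monodromy $g$ therefore acts on $V$ trivially, as a reflection, or with
order $3$. Consider its action on the $e'_i$. A reflection cannot be a
single sign change. So it has order $2$, exchanges two of the pairs
$\pm e'_i$, and fixes the other four vectors. An element of order $3$
permutes three of the pairs and fixes the other two vectors. In all cases
$g$ has a fixed pair, and each cycle of $g$ on vectors has the same
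length as its image on pairs. \qedd

\no{T.4}{\it Ogg--Shafarevich theory.}

Let $J\to\PP^1$ be the jacobian fibration of $\Sigma$. It is a K3 surface
with generic fiber $E$. Let $\Sha\subset H^1(K,E)$ be the group of
everywhere locally trivial torsors. For any torsor $C$ under $E$ we have
$\Br(C)=H^1(K,\Pic C_{\bar K})$, and so there is a natural map
$H^1(K,E)\to\Br(C)$. We use the following standard facts, see
[Hu, \S11.5], [Ca], [DP]:

\smallskip
{\sl One has $\Sha=\Br(J)=\Hom(T(J),\Q/\Z)$. For $[C]\in\Sha$, the
relatively minimal model $\Sigma_C$ of $C$ is a K3 surface, and
$T(\Sigma_C)$ is Hodge isometric to $\ker[C]\subset T(J)$. The natural
map $\Sha\to\Br(\Sigma_C)\subset\Br(C)$ is the restriction of
homomorphisms to $\ker[C]$.}

\smallskip
These identifications come from the Leray spectral sequences, since $J$
and $\Sigma_C$ have the same sheaves $R^1\Z$ and $R^1\mu_n$ on $\PP^1$.

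\no{T.4.1}{\bf Lemma.}
{\sl The kernel of $\Br(C_1)\oplus\Br(C_2)\to\Br(C_1\times C_2)$ is
generated by the image of $([C_2],[C_1])$.}

\pf A $K$-endomorphism of $E$ induces a Hodge endomorphism of
$T(J)\otimes\Q$. It multiplies the $2$-form of $J$ and the differential
of $E$ by the same number. As $\omega$ is generic, this number is
rational. So $\End_K(E)=\Z$.

Consider the exact sequence of Galois modules
$$0\to\Pic C_{1,\bar K}\oplus\Pic C_{2,\bar K}\to
\Pic(C_1\times C_2)_{\bar K}\to\End(E_{\bar K})\to0 .$$
It shows that the kernel is generated by the coboundary of $1$. The first
component of this coboundary is the torsor of line bundles that induce
the identity of $E$, taken modulo $\Pic C_{2,\bar K}$. This is the torsor
of $E$-equivariant morphisms from $C_{2,\bar K}$ to the Picard scheme of
$C_{1,\bar K}$. Its class is the image of $\pm[C_2]$. The second
component is computed in the same way, and the signs do not matter.
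\qedd

\no{T.5}{\it Proof of Proposition (T.0).}

Let $\Sigma'\to\PP^1$ be the relatively minimal model of $C_2$, with the
involution $\sigma':z'\mapsto-z'$.

{\it The surface $\Sigma'$.} By (T.1)(ii) and (T.3.1), both $F$ and $G$
have a root in each completion of $K$. Over such a completion,
$(C_1,\sigma)$ and $(C_2,\sigma')$ are therefore both isomorphic to
$(E,-1)$. Hence $[C_1],[C_2]\in\Sha$, and $\Sigma'$ is a K3 surface of
Picard number $r$. Moreover, $(\Sigma,\sigma)$ and $(\Sigma',\sigma')$
are isomorphic in the formal neighborhood of each fiber.

It follows that $\sigma'$ preserves each component of each fiber, and
that its fixed locus is $\Delta'$. By (T.1)(i), the components of the
fibers and $\Delta'$ span a space of dimension $r$. So $\sigma'$ acts
trivially on $\Pic\Sigma'$, and its anti-invariant lattice is
$T(\Sigma')$.

{\it The class $\fa'$.} The quotient $S'=\Sigma'/\sigma'$ is a rational
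surface with function field $K(y)$. By (T.3.1) and [AM, Theorem 1], there
is a class in $\Br\C(S')$ that is unramified outside $\Delta'$ and has
residue $\tilde\Delta'$. It has the same residues on $\PP^1_K$ as $\fa'$,
and so it is equal to $\fa'$. Let $\alpha'\in\Br(\Sigma')$ be its
pull-back.

{\it The lattices.} By (\ref{same}), the pair $(\alpha,\alpha')$ lies in
the kernel described in (T.4.1). This kernel has order at most $2$, and
$\alpha\ne0$ by (P.4.1). Hence $\alpha$ is the image of $[C_2]$, and
$\alpha'$ is the image of $[C_1]$. By (T.4), inside $T(J)$ we have
$$T(\Sigma)=\ker[C_1],\qquad T(\Sigma')=\ker[C_2],$$
$$N=\ker\alpha=T(\Sigma)\cap T(\Sigma')=\ker\alpha'.$$
Here $[C_1]\ne0$ by (T.1)(iii), and $[C_2]\notin\{0,[C_1]\}$ since
$\alpha\neq0$. So $T(J)/N$ is an isotropic subgroup of order $4$ in $A$.
It is generated by $\gamma$ and by an element $\gamma'$ with
$L_{\gamma'}=T(\Sigma')$.

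The involution $\sigma'$ has the same $r$ and $a$ as $\sigma$, and it has
fixed points. If $a=r$, then its fixed locus is a curve of genus $11-r$,
by [N2, 4.2.2]. If $a\ne r$, then $\kappa=0$, and the invariants of
$\sigma'$ are $(10,8,0)$. So $\sigma'$ is good, and $\gamma'\in I$. By
(G.1), the triple $(\Sigma',\sigma',\fa')$ corresponds to
$(\omega,\gamma')$. Both $X(\omega,\gamma)$ and $X(\omega,\gamma')$ have
the function field of $Z$, and so they are equal.

Suppose that $a=r\ge3$. The discriminant group of $T(J)$ has order
$2^{r-2}$. The zero section and the components of the fibers span the sum
of a hyperbolic plane and $\langle-2\rangle^{r-2}$ in $\Pic J$. This
sublattice has the same rank and discriminant as $\Pic J$, and so it is
the whole of $\Pic J$. Thus $T(J)$ has $\delta=1$, which means that
$\kappa\notin\langle\gamma,\gamma'\rangle$.

The element $\gamma'$ may depend on $\omega$. Since $I$ is finite, some
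value occurs for a non-meagre set of $\omega$. By (G.2.1)(i) this value
satisfies $\gamma'\approx\gamma$. \qedd

\sect{F. The fiber of the period map.}

\no{F.0} We now show that $I$ is a single class for the relation
$\approx$, and deduce the main theorem.

Let $A$ be any non-degenerate $2$-elementary finite quadratic form. Call
an isotropic element {\it ordinary} if it is different from $0$ and from
$\kappa$. Call a pair $(\gamma,\gamma')$ {\it ordinary} if $\gamma$,
$\gamma'$ and $\gamma+\gamma'$ are all ordinary.

\no{F.1}{\bf Lemma.}
{\sl The group $O(A)$ acts transitively on ordinary elements and on
ordinary pairs.}

\pf Let $\gamma$ be ordinary. There is $y\in A$ with $b(y,\gamma)=1/2$
and $b(y,\kappa)=0$. Then $q(y)$ is an integer. Replacing $y$ by
$y+\gamma$ if necessary, we get $q(y)=0$. So
$A=\langle\gamma,y\rangle\oplus A'$, where the length, the signature and
the invariant $\delta$ of $A'$ do not depend on $\gamma$. The first
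statement follows from (P.1)(a).

If $(\gamma,\gamma')$ is ordinary, then $\gamma'=\varphi$ or
$\gamma'=\varphi+\gamma$, with $\varphi$ an ordinary element of $A'$. The
group $O(A')$ is transitive on such $\varphi$. Choose an isotropic
$y'\in A'$ with $b(y',\varphi)=1/2$. The isometry
$$\gamma\mapsto\gamma,\qquad\varphi\mapsto\varphi+\gamma,\qquad
y\mapsto y+y',\qquad y'\mapsto y',$$
extended by the identity on the orthogonal complement, exchanges the two
possibilities. \qedd

\no{F.2}{\bf Proposition.}
{\sl Any two elements of $I$ are equivalent under $\approx$.}

\pf There are four cases.

{\bf (a).} {\it $r=1$.} By (P.1)(a), we have
$A\cong\langle-\frac12\rangle^2\oplus\langle\frac12\rangle$. This form
has exactly two non-zero isotropic elements.

Here $S=\PP^2$, and $\fa$ is given by a smooth sextic $\Delta$ with a
point $\eta$ of order $2$ in its jacobian. By [Ve], a general pair
$(\Delta,\eta)$ is the discriminant pair of the first projection of a
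smooth divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$. The second
projection has a smooth discriminant pair $(\Delta',\eta')$, which is not
isomorphic to $(\Delta,\eta)$.

The two pairs have the same period, compare [KKM]. Indeed, the double
cover $W$ of $\PP^2\times\PP^2$ branched along the divisor is a quadric
surface bundle over each factor. By [K1, Theorem 4.2], $D^b(W)$ has a
semiorthogonal decomposition into $D^b(\Sigma,\alpha)$ and six
exceptional objects. As in [AT], it follows that
$\ker\alpha\subset T(\Sigma)$ is, up to the sign of the form, the
orthogonal complement of the Hodge classes in the topological $K$-group
of $W$ with its Euler form. The same holds for
$\ker\alpha'\subset T(\Sigma')$.

Thus, for a non-meagre set of generic $\omega$, we have
$X(\omega,\gamma)=X(\omega,\gamma')$ for some $\gamma'\in I$. By the
uniqueness in (G.1), $\gamma'\neq\gamma$. We conclude by (G.2.1)(i).

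{\bf (b).} {\it $r=2$ and $\kappa\ne0$.} Now
$A\cong\langle-\frac12\rangle^2\oplus\langle\frac12\rangle^2$, and
$\kappa$ is isotropic. The lattice $L_\kappa$ corresponds to the
invariants $(2,2,0)$, so $\kappa\in I$. By (T.0), $\kappa$ is equivalent
to some ordinary element. By (F.1) and (G.2.1)(ii), it is equivalent to
all of them.

{\bf (c).} {\it $(r,a)=(10,8)$ and $\kappa\neq0$.} For $\gamma\in I$ the
lattice $L_\gamma$ has $\delta=0$. So $I=\{\kappa\}$.

{\bf (d).} {\it The remaining cases.} Here $r\ge2$, and either $\kappa=0$
or $a=r\ge3$. By the list in (P.2), every element of $I$ is ordinary. By
(F.1), $I$ is the set of all ordinary elements. Proposition (T.0) gives
one ordinary pair of equivalent elements. By (F.1) and (G.2.1)(ii), the
members of every ordinary pair are equivalent.

Let $\gamma,\gamma'\in I$ be distinct, and suppose that they do not form
an ordinary pair. Choose an ordinary pair $(\gamma,\varphi)$.

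If $b(\gamma,\gamma')=0$, then $\gamma'=\gamma+\kappa$, and
$(\gamma',\varphi)$ is an ordinary pair too.

If $b(\gamma,\gamma')=1/2$, replace $\varphi$ by $\varphi+\gamma$ if
necessary, so that $b(\varphi,\gamma')=0$. Then $\gamma'+\varphi$ is
isotropic. It is not orthogonal to $\gamma$, and so it differs from $0$
and from $\kappa$. Again $(\gamma',\varphi)$ is an ordinary pair.

In both cases $\gamma\approx\varphi\approx\gamma'$. \qedd

\no{F.3}{\it The birational categorical Torelli theorem.}

\smallskip
{\sc Theorem.}
{\sl Let $X\to S$ and $X'\to S'$ be standard conic bundles over rational
surfaces, with smooth discriminants $\Delta\in|-2K_S|$ and
$\Delta'\in|-2K_{S'}|$.

{\bf (1).} If $N(X)$ and $N(X')$ are Hodge isometric, then $X$ and $X'$
are birational. The same holds for the quotients $P/\sigma$ and
$P'/\sigma'$ of any two Enriques bundles with Hodge isometric periods.

{\bf (2).} If $\Ku(X)\simeq\Ku(X')$, then $X$ and $X'$ are birational.}

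\pf By (P.5.1), part (2) follows from part (1). By (P.5), it is enough to
prove (1) for Enriques bundles.

Identify both periods with $(N,\omega_0)$. By (D.2.2), the two
anti-invariant lattices are $L_\gamma$ and $L_{\gamma'}$, for some
$\gamma,\gamma'\in I$. By (D.1) and (D.2.1), we may assume that $P$ and
$P'$ extend to families $P_\omega$ and $P'_\omega$ over a small ball
$U\subset\Omega$ around $\omega_0$.

For generic $\omega\in U$, the two quotients have the birational classes
$X(\omega,\gamma)$ and $X(\omega,\gamma')$. These are equal, by (F.2).
The generic points form a non-meagre set. So, by (D.3), the quotients are
birational at every point of $U$, and in particular at $\omega_0$. \qedd

\no{F.4}{\it The size of a generic fiber.}

For generic $\omega$ the only Hodge isometries of $N$ are $\pm1$, and
they act trivially on $A$. By (G.1), the isomorphism classes of triples
$(S,\Delta,\fa)$ with period $(N,\omega)$ are therefore in bijection with
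$I$.

If $a=r$ and $\kappa\ne0$, then
$A\cong\langle-\frac12\rangle^2\oplus\langle\frac12\rangle^r$. This form
has $2^r+2^{r/2}\sin(\pi r/4)$ isotropic elements. Removing $0$, and also
$\kappa$ when $r=6$ or $10$, we obtain:
$$\begin{array}{c|cccccccccc}
r&1&2&3&4&5&6&7&8&9&10\\ \hline
\#I&2&5&9&15&27&54&119&255&527&1054
\end{array}$$
If $\kappa=0$, then $\#I=9$ for $r=2$, and $\#I=527$ for $r=10$.

\no{F.5}{\bf Corollary.}
{\sl Let $Y$ be a very general Enriques surface. Then the birational
class of the relative symmetric square of an elliptic fibration
$Y\to\PP^1$ does not depend on the fibration.}

\pf Since $Y$ is very general, the half-fibers of each elliptic fibration
are smooth, and the K3 cover $\tilde Y$ has a transcendental lattice of
rank $12$ with only scalar Hodge endomorphisms.

Let $C$ be the generic fiber of a fibration, and let $S\to\PP^1$ be its
jacobian fibration, a rational elliptic surface with generic fiber $E$.
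The class $[C]$ has order $2$. The Abel map
$\operatorname{Sym}^2C\to\Pic^2_C\cong E$ is a smooth conic bundle. Its
class $\fa\in\Br(E)=H^1(K,E)$ is the obstruction to a Poincar\'e bundle,
which is $[C]$. So $\fa$ is non-zero, and it is unramified outside the
two fibers of $S$ that correspond to the half-fibers.

The double cover $\Sigma\to S$ branched along these two fibers has a good
involution of type $(10,8,0)$. The surface $\Sigma$ is the jacobian
fibration of $\tilde Y$, and $\alpha$ is the class of the torsor
$\tilde Y$. By (T.4), $\ker\alpha\cong T(\tilde Y)$. In particular
$T(\Sigma)$ has rank $12$, and so $T(\Sigma)=L^-$.

Thus an Enriques bundle with class $\fa$ has period $T(\tilde Y)$,
whichever fibration we start from. Now apply Theorem (F.3)(1). \qedd

\bigskip\bigskip
\centerline{\sc References}
\medskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[AM] M.Artin, D.Mumford, {\it Some elementary examples of unirational
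varieties which are not rational.} Proc. London Math. Soc., 25 (1972).

[AT] N.Addington, R.Thomas, {\it Hodge theory and derived categories of
cubic fourfolds.} Duke Math. J., 163 (2014).

[BaPe] W.Barth, C.Peters, {\it Automorphisms of Enriques surfaces.}
Invent. Math., 73 (1983).

[BB] M.Bernardara, M.Bolognesi, {\it Derived categories and rationality
of conic bundles.} Compos. Math., 149 (2013).

[BMMS] M.Bernardara, E.Macr\`\i, S.Mehrotra, P.Stellari, {\it A
categorical invariant for cubic threefolds.} Adv. Math., 229 (2012).

[BP] A.Bayer, A.Perry, {\it Kuznetsov's Fano threefold conjecture via K3
categories and enhanced group actions.} J. Reine Angew. Math., 800
(2023).

[Ca] A.C\u ald\u araru, {\it Derived categories of twisted sheaves on
Calabi--Yau manifolds.} Thesis, Cornell Univ. (2000).

[CKPZ] L.Cavenaghi, L.Katzarkov, D.Pomerleano, Z.Zhang, {\it An atomic
approach to Shokurov's conic-bundle conjecture.} arXiv:2610.41174.

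[Co] A.Coble, {\it The ten nodes of the rational sextic and of the Cayley
symmetroid.} Amer. J. Math., 41 (1919).

[dJ] A.J.de Jong, {\it The period-index problem for the Brauer group of
an algebraic surface.} Duke Math. J., 123 (2004).

[DK] O.Debarre, A.Kuznetsov, {\it Gushel--Mukai varieties: classification
and birationalities.} Algebr. Geom., 5 (2018).

[Do] R.Donagi, {\it The tetragonal construction.} Bull. Amer. Math. Soc.,
4 (1981).

[DP] R.Donagi, T.Pantev, {\it Torus fibrations, gerbes, and duality.}
Mem. Amer. Math. Soc., 193 (2008).

[HS] D.Huybrechts, P.Stellari, {\it Equivalences of twisted K3 surfaces.}
Math. Ann., 332 (2005).

[HT] S.Hosono, H.Takagi, {\it Derived categories of Artin--Mumford double
solids.} arXiv:1506.02744.

[Hu] D.Huybrechts, {\it Lectures on K3 surfaces.} Cambridge Univ. Press
(2016).

[IK] C.Ingalls, A.Kuznetsov, {\it On nodal Enriques surfaces and quartic
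double solids.} Math. Ann., 361 (2015).

[Is] V.Iskovskikh, {\it Factorization of birational maps of rational
surfaces from the viewpoint of Mori theory.} Russian Math. Surveys, 51
(1996).

[JLLZ] A.Jacovskis, X.Lin, Z.Liu, S.Zhang, {\it Categorical Torelli
theorems for Gushel--Mukai threefolds.} J. London Math. Soc., 109 (2024).

[JM] A.Jacovskis, R.Meinsma, {\it Categorical Torelli theorems for higher
Picard rank Fano double covers.} arXiv:2604.12453.

[K1] A.Kuznetsov, {\it Derived categories of quadric fibrations and
intersections of quadrics.} Adv. Math., 218 (2008).

[K2] A.Kuznetsov, {\it Spinor modifications of conic bundles and derived
categories of 1-nodal Fano threefolds.} arXiv:2502.02082.

[KKM] G.Kapustka, M.Kapustka, R.Moschetti, {\it Equivalence of K3
surfaces from Verra threefolds.} Kyoto J. Math., 60 (2020).

[KP] A.Kuznetsov, A.Perry, {\it Categorical cones and quadratic
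homological projective duality.} Ann. Sci. \'Ec. Norm. Sup\'er., 56
(2023).

[KT] M.Kontsevich, Yu.Tschinkel, {\it Specialization of birational
types.} Invent. Math., 217 (2019).

[LNSZ] C.Li, H.Nuer, P.Stellari, X.Zhao, {\it A refined derived Torelli
theorem for Enriques surfaces.} Math. Ann., 379 (2021).

[N1] V.Nikulin, {\it Integral symmetric bilinear forms and some of their
applications.} Math. USSR Izv., 14 (1980).

[N2] V.Nikulin, {\it Factor groups of groups of automorphisms of
hyperbolic forms with respect to subgroups generated by $2$-reflections.}
J. Soviet Math., 22 (1983).

[NO] J.Nicaise, J.C.Ottem, {\it A refinement of the motivic volume, and
specialization of birational types.} In: Rationality of Varieties, Progr.
Math., 342 (2021).

[Ve] A.Verra, {\it The Prym map has degree two on plane sextics.} In: The
Fano Conference, Univ. Torino (2004).

}
\end{document}
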